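\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\J{\mathcal J}
\def\O{\mathcal O}
\def\F{\mathcal F}
\def\C{\mathcal C}
\def\N{\mathcal N}
\def\M{{\overline{\mathcal M}}}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\t{{\mathbf t}}
\def\a{\alpha}
\def\b{\beta}
\def\la{\lambda}
\def\Exp{\operatorname{Exp}}
\def\Sym{\operatorname{Sym}}
\def\Aut{\operatorname{Aut}}
\def\Eu{\operatorname{Euler}}
\def\str{\operatorname{str}}
\def\ev{\operatorname{ev}}

\title[Toric $q$-series and Mayer's expansion]
      {Toric $q$-hypergeometric functions \\ and Mayer's expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Givental's theorem that the $q$-hypergeometric series of a toric manifold, bundle, or super-bundle is a value of the big J-function in symmetrized quantum K-theory. The hard part of the theorem concerns the poles at the roots of unity. We treat them by a single lemma, a cluster expansion on configuration spaces of the line, which applies both to the J-function and to the series. It replaces the adelic characterization and the $D_q$-module theory of the original proof, and requires no quasimap spaces.
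\end{abstract}

\maketitle

\section*{Mayer's expansion}

We begin with a motivating picture from statistical mechanics \cite{MM}. Suppose that a configuration of particles has the weight $\prod_{i<j}(1+f_{ij})$, where $f_{ij}$ vanishes unless the particles $i$ and $j$ are close. Opening the brackets gives a sum over graphs. The integral over the positions of the particles factors over the connected components of a graph, and so the partition function is the exponential of the sum over connected graphs. A connected cluster can travel only as a whole. Its contribution is therefore proportional to the {\em first} power of the volume.

In K-theory, let the container be the line $\CC$. Its ``volume'' is the character $1/(1-q)$ of the ring $\CC[z]$. The role of the exponential is played by the character of the symmetric algebra,
\[ \Exp(f):=e^{\sum_{k>0}\Psi^k(f)/k},\]
where $\Psi^k$ are the Adams operations. One expects partition functions of the form
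\begin{equation}\label{adm}
\Exp\Big(\frac{g}{1-q}\Big),\quad\text{where $g$ has no poles at the roots of unity.}
\end{equation}
Such a series has poles of high order at the roots of unity. Yet in the lowest degree where two such series differ, their difference multiplied by $1-q$ has no poles there at all.

We will prove that both sides of Givental's toric mirror formula \cite{Gi5}, divided by $1-q$ and restricted to a fixed point of the torus, have the form (\ref{adm}). Thus the poles at the roots of unity never need to be computed. The remaining poles are simple, and are matched by the usual recursion.

\section*{Toric manifolds and J-functions}

Let $X=\CC^N/\!/T^K$ be a projective toric manifold, acted upon by $T=T^N$. We use the notation of \cite{Gi5} and the following standard facts. The ideal sheaves $U_1,\dots,U_N$ of the toric divisors satisfy $T^*X=U_1+\dots+U_N-K$ in $K^0_T(X)$, and this ring embeds into $K^0_T(X^T)$. Let $D_j(d)$ be the intersection index of the $j$th divisor with $d\in H_2(X,\ZZ)$. A fixed point $\a$ lies outside exactly $K$ of the divisors; let $J(\a)$ be the set of their indices. Then $U_j(\a)=1$ for $j\in J(\a)$, while the other $U_j(\a)$ are the weights of $T^*_\a X$ and are multiplicatively independent. The functions $D_j$, $j\in J(\a)$, are integer coordinates on $H_2(X,\ZZ)$, and their non-negative orthant lies in the Mori cone.

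For $n\in\ZZ$, put
\[ G_n(u):=\frac{\prod_{r\le 0}(1-q^ru)}{\prod_{r\le n}(1-q^ru)}
=\Exp\Big(u\,\frac{q-q^{n+1}}{1-q}\Big).\]
We have $G_{m+n}(u)=G_m(u)G_n(q^mu)$, and $G_n(1)=0$ for $n<0$. The toric $q$-hypergeometric series is
\[ I_X=\sum_d Q^dI_d,\qquad I_d:=\prod_{j=1}^N G_{D_j(d)}(U_j).\]
Restriction to $\a$ is indicated by the superscript $(\a)$. Thus $I^{(\a)}_d=0$ unless $d$ lies in the above orthant.

Let $\t(q)$ be a $Q$-series without constant term, with coefficients in $K^0_T(X)[q,q^{-1}]$. The {\em big J-function} of the symmetrized theory is
\[ \J_X(\t):=1-q+\t(q)+\sum_{n,d}Q^d\Big[\ev_{0*}\Big(\frac{\O^{virt}}{1-qL_0}\bigotimes_{i=1}^n\ev_i^*\t(L_i)\Big)\Big]^{S_n}.\]
The push-forward is from the space of degree-$d$ genus-$0$ stable maps with marked points $x_0,\dots,x_n$, and $L_i$ are the cotangent lines at these points. Virtual bundles are treated as $\ZZ_2$-graded, so that $S_n$ permutes the tensor factors with the sign rule.

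After restriction to a fixed point, we work with {\em series} $\sum Q^df_d$, where $d$ lies in the Mori cone, and $f_d$ is a rational function of $q$ over the field $\CC(T)$. We order the terms by the degree of $d$ with respect to an ample class. The $\CC$-algebra homomorphism $\Psi^k$ raises $q$, $Q^d$, and the characters of $T$ to the $k$th power. Call a series {\em regular} if it has no poles at the roots of unity, and {\em admissible} if it has the form (\ref{adm}) with $g$ regular and without constant term. Admissible series form a multiplicative group. Since all $\Psi^k$ preserve regularity, this group contains every regular series with constant term $1$. A rational function of $q$ is {\em proper} if it is finite at $q=0$ and vanishes at $q=\infty$.

The supertrace of the cyclic permutation on $V^{\otimes r}$ is $\Psi^r(V)$. Hence for the point target space, with an input $\tau=\sum\tau_kq^k$, the J-function reads
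\begin{equation}\label{pt}
\J_{pt}(\tau)=1-q+\tau+\sum_{n\ge2}\frac1{n!}\sum_{h\in S_n}
\str_hH^*\Big(\M_{0,n+1};\frac{\prod_\gamma\tau^{[\gamma]}(L_\gamma)}{1-qL_0}\Big).
\end{equation}
Here $\gamma$ runs over the cycles of $h$, $L_\gamma:=\bigotimes_{i\in\gamma}L_i$, and $\tau^{[\gamma]}$ is obtained by applying $\Psi^{|\gamma|}$ to the coefficients of $\tau$ but not to $q$.

By Lefschetz' formula, $\str_hH^*$ is an integral over the fixed locus of $h$, which has dimension $<n$. It therefore vanishes on the multiples of $(1-L^{n!})^n$ for any $h$-equivariant line bundle $L$. Consequently the $n$th term of the sum is proper, has poles only at the roots of unity, and depends on $\tau$ only modulo $(1-q^{n!})^n$. The last property defines $\J_{pt}(\tau)$ for every regular series $\tau$ without constant term.

\section*{Particles on the line}

For a finite set $A$, let $M_A$ be the Fulton--MacPherson configuration space of $\CC$ \cite{FM}. It parameterizes genus-$0$ degree-$1$ stable maps to $\CC P^1$ whose marked points $x_i$, $i\in A$, have images $z_i\ne\infty$. It is a smooth variety, and the map $(z_i):M_A\to\CC^A$ is proper and birational. The complement to the locus of distinct $z_i$ is the union of irreducible divisors $B_R$, one for each subset $R\subset A$ with $|R|\ge2$. Near a generic point of $B_R$ we have $z_i=z+\varepsilon\zeta_i$ for $i\in R$, where $\varepsilon=0$ is the equation of $B_R$, and $\zeta_i$ are distinct points on a bubble. Below, subsets denoted by $R$ and $S$ always have at least two elements.

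Translations split $M_A$ as $\CC\times M^0_A$, where $M^0_A$ is given by $\sum z_i=0$. Dilations define a grading with $\deg z_i=1$, which we record by powers of $q$. The cohomology of an equivariant bundle on $M_A$ is a finitely generated graded module over $\CC[z_i: i\in A]$, so that its character is a Laurent series in $q$.

Let $\Delta_S$ be the pull-back of $B_S\subset M_S$ by the forgetful map $M_A\to M_S$. The local description shows that
\[ \Delta_S=\sum_{R\supset S}B_R,\]
and that $\Delta_{\{i,j\}}$ is the divisor of $z_i-z_j$.

Now let the elements of $A$ have {\em colors} $c(i)$ from a fixed finite set, and let $\Aut A$ be the group of color-preserving permutations. An {\em interaction} is any integer-valued function $b$ on isomorphism classes of colored sets $S$. It defines equivariant line bundles
\[ \F_A:=\O\Big(\sum_{S\subset A}b(S)\Delta_S\Big).\]
Given an {\em activity} $w_c$ for each color, we form the partition function
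\[ Z:=\sum_A\frac1{|\Aut A|}\sum_{h\in\Aut A}\str_hH^*(M_A;\F_A)\prod_\gamma\Psi^{|\gamma|}(w_{c(\gamma)}).\]
The sum is over isomorphism classes of colored sets (the empty one contributes $1$), and $\gamma$ runs over the cycles of $h$. Here $\Psi^r(w_c)$ can be regarded as independent formal variables.

\medskip

{\tt Lemma.} {\em For every interaction, $Z=\Exp\big(g/(1-q)\big)$, where $g$ is a power series in the variables $\Psi^r(w_c)$ with coefficients in $\CC[q,q^{-1}]$.}

\medskip

{\tt Proof.} Any finite set of Newton polynomials in sufficiently many variables is algebraically independent. So we may assume that $w_c$ is the character of a vector space $W_c$ under $GL(W_c)$. Then $Z$ is the supercharacter of
\[ \bigoplus_A\big[H^*(M_A;\F_A)\otimes W_A\big]^{\Aut A},\qquad W_A:=\bigotimes_{i\in A}W_{c(i)}.\]

One of the sheaves $\O$ and $\O(b(S)\Delta_S)$ is contained in the other. Let $\C_S$ be the two-term complex defined by this inclusion, with $\O(b(S)\Delta_S)$ in degree $0$. It is pulled back from $M_S$, and is exact outside $\Delta_S$. The complex $\O\oplus\C_S$ has the same terms as the sum of $\O(b(S)\Delta_S)$ and the exact complex $\O\xrightarrow{=}\O$. Supertraces on hypercohomology do not depend on the differential, and hence we may replace $\F_A$ with
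\[ \bigotimes_{S\subset A}(\O\oplus\C_S)=\bigoplus_\Gamma\C_\Gamma,\qquad \C_\Gamma:=\bigotimes_{S\in\Gamma}\C_S.\]
Here $\Gamma$ runs over all collections of subsets $S$, i.e.\ over {\em hypergraphs} with the vertex set $A$, and $\Aut A$ acts with the sign rule. Thus $Z$ is the supercharacter of the sum, over isomorphism classes of colored hypergraphs, of the spaces
\[ V_\Gamma:=\big[\HH^*(M_A;\C_\Gamma)\otimes W_A\big]^{\Aut(A,\Gamma)}.\]

Let $(A_s,\Gamma_s)$ be the connected components of $(A,\Gamma)$, isolated vertices included. Then $\C_\Gamma$ is the pull-back of $\boxtimes_s\,\C_{\Gamma_s}$ by $\pi:M_A\to\prod_sM_{A_s}$. This is a proper birational morphism of smooth varieties, so $R\pi_*\O=\O$. By the projection and K\"unneth formulas,
\[ \HH^*(M_A;\C_\Gamma)=\bigotimes_s\HH^*(M_{A_s};\C_{\Gamma_s}).\]
This isomorphism is natural, and $\Aut(A,\Gamma)$ is generated by automorphisms of the components and permutations of isomorphic ones. Therefore
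\[ \bigoplus_\Gamma V_\Gamma=\Sym\Big(\bigoplus_{\Gamma\ \text{connected}}V_\Gamma\Big).\]

If $\Gamma$ is connected, then $\C_\Gamma$ is exact outside the locus where all $z_i$ coincide. It is pulled back from $M^0_A$, and in $M_A^0$ this locus is compact, being the fiber over $0\in\CC^A$. Hence $\HH^*(M_A;\C_\Gamma)=\CC[z]\otimes\HH^*(M^0_A;\C_\Gamma)$. The first factor has the character $1/(1-q)$, and permutations act on it trivially. The second is finite-dimensional. \qed

\medskip

{\tt Corollary 1.} {\em For every regular series $\tau$ without constant term, $\J_{pt}(\tau)/(1-q)$ is admissible.}

\medskip

{\tt Proof.} Let $n=|A|\ge2$. On a curve from $M^0_A$, mark the point $x_0$ over $\infty$, forget the map, and stabilize. This does not change the lines $L_i$, $i\in A$. The vector $\partial/\partial(1/z)$ descends to a tangent vector at $x_0$, which vanishes exactly when the main component is contracted, i.e.\ on $B_A$. Conversely, a non-zero tangent vector at $x_0$ determines the coordinate $z$ on the component of $x_0$ up to a translation. We obtain a bijective morphism of smooth varieties, hence an isomorphism, from $M^0_A$ to the total space of $L_0^{-1}$ over $\M_{0,n+1}$. Fiberwise linear functions have degree $1$. Thus, for a bundle $\mathcal G$ pulled back from $\M_{0,n+1}$,
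\begin{equation}\label{cone}
\str_hH^*(M_A;\mathcal G)=\frac1{1-q}\,\str_hH^*\Big(\M_{0,n+1};\frac{\mathcal G}{1-qL_0}\Big).
\end{equation}

The value of $dz$ at $x_i$ is a section of $L_i$ of degree $1$. Since $dz=\varepsilon\,d\zeta$ on a bubble, the divisor of this section is $\sum_{R\ni i}B_R$. For $i\in R$ we have $\sum_{i\in S\subset R}(-1)^{|S|}=1$. Therefore, compatibly with permutations,
\begin{equation}\label{L}
L_i=q\,\O\Big(\sum_{S\ni i}(-1)^{|S|}\Delta_S\Big).
\end{equation}

Suppose first that $\tau=\sum\tau_kq^k$ is a polynomial. Take the exponents $k$ for the colors, and put
\[ w_k=q^k\tau_k,\qquad b(S)=(-1)^{|S|}\sum_{i\in S}c(i).\]
By (\ref{L}), $\bigotimes_iL_i^{c(i)}=q^{\sum c(i)}\F_A$. The sets with $|A|\le1$ contribute $1+\tau/(1-q)$ to $Z$, and comparing (\ref{cone}) with (\ref{pt}) we find $Z=\J_{pt}(\tau)/(1-q)$. So the Lemma applies.

For a general $\tau$, it suffices to argue modulo the terms of an arbitrary high degree in $Q$. Choose a polynomial $\tau'$, without constant term in $Q$, congruent to $\tau$ modulo $(1-q^\nu)^\nu$. If $\nu$ is sufficiently divisible, the sums in (\ref{pt}) for $\tau$ and $\tau'$ coincide, and the ratio
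\[ \frac{\J_{pt}(\tau')}{\J_{pt}(\tau)}=1+\frac{\tau'-\tau}{\J_{pt}(\tau)}\]
is regular, hence admissible. \qed

\medskip

{\tt Corollary 2.} {\em For every fixed point $\a$, the series $I_X^{(\a)}$ is admissible.}

\medskip

{\tt Proof.} Let $i$ run over $J(\a)$, and $j$ over the remaining indices. Write $n_i=D_i(d)$, $Q^d=\prod y_i^{n_i}$, and $D_j(d)=\sum_ia_{ij}n_i$. Then $I_X^{(\a)}$ is the value at $u_j=U_j(\a)$ of
\[ I(y,u):=\sum_{n_i\ge0}\ \prod_iy_i^{n_i}G_{n_i}(1)\prod_jG_{D_j(d)}(u_j).\]

Take $1,\dots,N$ for the colors, with $w_i=y_i$ and $w_j=-qu_j$. Put $b(S)=-a_{ij}$ if $S$ is a pair of points of colors $i$ and $j$, and $b(S)=0$ otherwise. Then $\F_A$ is freely generated by the product of $(z_s-z_{s'})^{a_{ij}}$ over all $s$ of color $i$ and $s'$ of color $j$. This generator is $\Aut A$-invariant and has degree $\sum a_{ij}n_in_j$, where $n_c$ is the number of points of color $c$. Apart from this power of $q$, the particles are free: each color contributes the part of degree $n_c$ in $w_c$ of $\Exp(w_c/(1-q))$, the character of $\Sym(W_c[z])$. For $c=i$, this part is $y_i^{n_i}G_{n_i}(1)$, because $G_n(1)$ is the character of symmetric polynomials in $n$ variables. Summing over the $n_j$, we obtain
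\begin{align*}
Z&=\sum_{n_i\ge0}\ \prod_iy_i^{n_i}G_{n_i}(1)\prod_j\Exp\Big(-\frac{q^{D_j(d)+1}u_j}{1-q}\Big)\\
&=I(y,u)\,\Exp\Big(-\sum_j\frac{qu_j}{1-q}\Big).
\end{align*}
By the Lemma, $I(y,u)=\Exp(g/(1-q))$ with $g\in\CC[q,q^{-1}][[y,u]]$.

It remains to specialize $u$. Solving for $g$ degree by degree in $y$ shows that each $y$-coefficient of $g$ has the form $p/\rho$, where $p\in\CC(q)[u]$, and $\rho$ is a product of factors $1-q^ru_j^k$ with $k>0$. Since $p=\rho\cdot(p/\rho)$ lies in $\CC[q,q^{-1}][[u]]$, it lies in $\CC[q,q^{-1}][u]$. The substitution $u_j=U_j(\a)$ commutes with the Adams operations, and after it $\rho$ does not vanish at the roots of unity. \qed

\medskip

For example, when $X=\CC P^1$ and $u$ is the weight of $T^*_\a X$,
\[ g=\frac{Q}{1-qu}-\frac{Q^2q^2u^2}{(1-qu)(1-q^2u)(1-q^2u^2)}+\cdots\]

\section*{The mirror formula}

The denominator of $I_d$ is a polynomial in $q$ whose constant and leading coefficients are invertible in $K_T^0(X)$. So division with remainder yields a unique series $\t$, with coefficients in $K^0_T(X)[q,q^{-1}]$ and without constant term, such that all coefficients of $(1-q)I_X-(1-q)-\t$ are proper.

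\medskip

{\tt Theorem} (Givental \cite{Gi5}). {\em In the symmetrized $T$-equivariant quantum K-theory of $X$, we have $(1-q)I_X=\J_X(\t)$.}

\medskip

{\tt Proof.} Put $\J=\J_X(\t)$. It suffices to compare the restrictions to the fixed points. We use the virtual localization formula \cite{Qu,KiS}:
\[ \chi\big(\M;\O^{virt}\otimes V\big)=\chi\big(\M^T;\O^{virt}\otimes V/\Eu(\N^{virt})\big),\]
where $\N^{virt}$ is the moving part of the virtual tangent bundle, and $\Eu(\N)=\sum(-1)^k\bigwedge^k\N^*$. The fixed loci in the spaces of stable maps $f:\Sigma\to X$ are well known \cite{Ko,GP,Liu}. They are smooth stacks with $\O^{virt}=\O$. The curve $\Sigma$ consists of subcurves contracted to fixed points, and of {\em legs}, which cover the closures of $1$-dimensional orbits by $z\mapsto z^m$.

Restricting $\ev_{0*}$ to $\a$ selects the loci with $f(x_0)=\a$, and multiplies their contributions by $\Eu(T_\a X)$. Thus they enter $\J^{(\a)}$ with the weight $1/\Eu(\N)$, where $\N$ is the moving part of
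\begin{equation}\label{normal}
H^*\big(\Sigma;f^*TX(-x_0)\big)+\operatorname{Def}(\Sigma,x)-\operatorname{aut}(\Sigma,x).
\end{equation}
The first term is the sum of similar terms for the legs, with $x_0$ replaced by the end of the leg nearest to $x_0$; contracted subcurves contribute $0$. The moving part of the second term consists of the smoothings of the nodes on the legs. That of the third consists of the tangent lines at the free ends of the legs.

A leg issuing from $\a$ is specified by its multiplicity $m$ and the cotangent weight $U_k(\a)$, $k\notin J(\a)$, of the orbit. Let $\b$ be its other end, and $\delta\in H_2(X,\ZZ)$ its degree. The cotangent weights of the leg itself are $\xi^{-1}$ over $\a$ and $\xi$ over $\b$, where
\begin{equation}\label{xi}
\xi^mU_k(\a)=1.
\end{equation}
Since the weights at $\a$ are independent, a solution $\xi$ of (\ref{xi}), taken in the algebraic closure of $\CC(T)$, determines $k$ and $m$, and is not a root of unity. We have $D_k(\delta)=m$, and $D_j(\delta)\ge0$ for $j\in J(\a)$, because these divisors do not contain the orbit. As for any equivariant line bundle of degree $D_j(\delta)$ on $\CC P^1$,
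\begin{equation}\label{leg}
U_j(\b)=\xi^{D_j(\delta)}U_j(\a),\quad
H^*\big(\CC P^1;U_j^{-1}(-x_0)\big)^*=U_j(\a)\,\frac{\xi-\xi^{D_j(\delta)+1}}{1-\xi},
\end{equation}
where $x_0$ is the end over $\a$.

Denote by $\ell^{(\a)}(q)$ the contribution to $\J^{(\a)}$ of the {\em branches}, i.e.\ of the fixed maps with $x_0$ on a leg. It depends on $q$ through the fractions $1/(1-q/\xi)$ only, and so is regular and proper.

\smallskip

{\bf (i)} {\em Poles at the roots of unity.} On every other fixed map, $x_0$ lies on a maximal connected contracted subcurve. This subcurve has $n\ge2$ further special points, each of which is either marked or has a branch attached. With the marked points other than $x_0$ unordered, such maps form the stack $[(\M_{0,n+1}\times\mathcal B^n)/S_n]$, where $\mathcal B$ is the disjoint union of a point and the stack of branches. By (\ref{normal}), the integrand is the product of $1/(1-qL_0)$ and $n$ identical factors. The $i$th factor is $\t^{(\a)}(L_i)$ for a marked point. For a branch, it is the integrand of $\ell^{(\a)}(L_i)$, since smoothing the node contributes $1/(1-L_i/\xi)$. The K\"unneth formula on $\mathcal B^n$ therefore gives
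\begin{equation}\label{vertex}
\J^{(\a)}=\J_{pt}\big(\t^{(\a)}+\ell^{(\a)}\big).
\end{equation}
To see that the denominators cause no trouble with the $S_n$-action, replace $1/\Eu(\N)$ with $\sum s^r\Sym^r\N^*$, where $\Psi^k(s)=s^k$. Then the factors are power series in $s$ whose coefficients are $\ZZ_2$-graded bundles, and the equivariant K\"unneth formula applies literally. Both sides of the resulting identity are rational in $s$ with no pole at $s=1$, where they give (\ref{vertex}).

By Corollaries 1 and 2, both $\J^{(\a)}/(1-q)$ and $I_X^{(\a)}$ are admissible. It also follows from (\ref{vertex}) that $\J^{(\a)}-(1-q)-\t^{(\a)}$ is proper, and that away from the roots of unity it has the same principal parts as $\ell^{(\a)}$.

\smallskip

{\bf (ii)} {\em The other poles.} Apart from $0$, $\infty$, and the roots of unity, both $\J^{(\a)}$ and $I_X^{(\a)}$ can have poles only at the solutions $\xi$ of the equations (\ref{xi}). Fix one of them. Since $\xi^m$ is a weight of $T^*_\b X$, we have $\xi^rU_j(\b)\ne1$ for all $j$ and all $r>0$. Thus $\J^{(\b)}$ and $I_X^{(\b)}$ are finite at $q=\xi$.

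By (\ref{leg}), the first term of (\ref{normal}) for our leg has the weights which occur in the product $I_\delta^{(\a)}$ at $q=\xi$. Exactly one of them, $\xi^mU_k(\a)$, is trivial. So the inverse Euler class of the moving part equals
\[ c_\xi:=\big(1-q^mU_k(\a)\big)\,I_\delta^{(\a)}(q)\,\big|_{q=\xi}.\]
The far end of the leg is either free, or marked, or a node where an arbitrary fixed map is attached with the smoothing factor $1/(1-\xi L_0)$. These cases contribute $1-\xi$, $\t^{(\b)}(\xi)$, and the rest of $\J^{(\b)}(\xi)$ respectively. Taking invariants of the automorphism group $\ZZ_m$ of the leg amounts to averaging over the $m$ solutions of (\ref{xi}). Hence the principal part of $\J^{(\a)}$ at $q=\xi$ is
\begin{equation}\label{rec}
\frac{Q^\delta c_\xi}{m\,(1-q/\xi)}\ \J^{(\b)}(\xi).
\end{equation}

On the other hand, for all $d\in H_2(X,\ZZ)$,
\[ I^{(\a)}_{\delta+d}=I_\delta^{(\a)}\,\prod_{j=1}^NG_{D_j(d)}\big(q^{D_j(\delta)}U_j(\a)\big).\]
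At $q=\xi$, the first factor has the principal part $c_\xi/m(1-q/\xi)$, while the product is finite and, by (\ref{leg}), equal to $I_d^{(\b)}(\xi)$. So the principal parts of $(1-q)I_X$ obey the same rule (\ref{rec}).

\smallskip

Suppose now that $\J$ and $(1-q)I_X$ agree in all degrees lower than that of $d$, and let $\varphi(q)$ be the coefficient of $Q^d$ in $\J^{(\a)}-(1-q)I_X^{(\a)}$. By (i), we can write
\[ \J^{(\a)}=(1-q)\Exp\Big(\frac{g}{1-q}\Big),\qquad (1-q)I_X^{(\a)}=(1-q)\Exp\Big(\frac{g'}{1-q}\Big)\]
with $g$ and $g'$ regular. These two series also agree in lower degrees, and so $\varphi=g_d-g'_d$ has no poles at the roots of unity. By (ii), it has no poles at the points $\xi$, since (\ref{rec}) expresses the principal parts through terms of lower degree. By the choice of $\t$, it is proper. Therefore $\varphi=0$, and the theorem follows by induction. \qed

\medskip

Next let $E$ be a sum of toric line bundles, with the fiberwise scaling action. We write $E^*=\bigoplus_a\la V_a$, where $\la$ is the character of the scaling, and put $l_a(d):=-\int_dc_1(V_a)$. The J-functions of the bundle $E$ (upper sign) and of the super-bundle $\Pi E$ (lower sign) are defined by multiplying $\O^{virt}$ with
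\[ \Eu\big(H^*(\Sigma;f^*E(-x_0))\big)^{\mp1}.\]
The twist by $-x_0$ accounts for the twisted Poincar\'e pairing. The corresponding series are
\[ I_E,\ I_{\Pi E}:=\sum_dQ^dI_d\prod_aG_{l_a(d)}(\la V_a)^{\pm1}.\]
As in \cite{Gi4}, the ground ring consists of power series in $\la$, with $\Psi^k(\la)=\la^k$. Poles and Laurent polynomial parts are understood coefficientwise in $\la$, and the inputs $\t_E$ and $\t_{\Pi E}$ are defined from the series as before.\footnote{If the coefficients of the series are polynomial in $\la$, as for concave $E$ or convex $\Pi E$, then so are those of the input. In this case both sides are rational in $\la$, and the identity holds without expansion.}

\medskip

{\tt Theorem} (Givental \cite{Gi5}). {\em We have $(1-q)I_E=\J_E(\t_E)$ and $(1-q)I_{\Pi E}=\J_{\Pi E}(\t_{\Pi E})$.}

\medskip

{\tt Proof.} In Corollary 1, truncate in $\la$ as well as in $Q$. In Corollary 2, add a color for each $a$, with the activity $\mp qu_a$ and with $l_a$ in the role of $D_j$, and put $u_a=\la V_a(\a)$ at the end. In (\ref{normal}), replace $TX$ with $TX\pm E$. Contracted subcurves still contribute $0$, so (\ref{vertex}) holds. The bundles $\la V_a$ satisfy (\ref{leg}) with $l_a$ in place of $D_j$. The factors $G_{l_a(d)}(\la V_a)^{\pm1}$ are power series in $\la$ whose coefficients are Laurent polynomials in $q$, and so create no new poles. Hence step (ii), with these factors included in $I_d$, and the final induction apply as they stand. \qed

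\medskip

Both theorems are due to Givental, and so is the localization framework (\ref{vertex}), (\ref{rec}) \cite{Gi2}, which builds on Kontsevich \cite{Ko} and Brown \cite{Br}. Step (ii) is his argument, included here for completeness. The simplification lies at the roots of unity. There the original proof uses the adelic characterization of $\J_{pt}$ \cite{Gi3}, which rests on the Riemann--Roch theory of twisted Gromov--Witten invariants of $B\ZZ_m$ \cite{GiT}, and then the invariance of the range of $\J_{pt}$ under a group of $q$-difference operators \cite{Gi4}. The Lemma and its two corollaries replace all of this. Corollary 1 recovers the part of the main theorem of \cite{Gi3} that is needed; for inputs independent of $q$, an elementary proof was already given in \cite{Gi1}. The other approaches known to us pass through quasimaps, and cover more general targets. Tseng and You \cite{TY} combine the same localization with $S$-operators, graph spaces, and Givental's general structure theory of the range of the J-function. Zhang and Zhou \cite{ZZ} obtain wall-crossing in all genera from a master space of quasimaps with entangled tails.

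The term ``admissible'' is adapted from Kontsevich and Soibelman \cite[\S6]{KS}. Their theorem on quadratic twists of admissible series (see also \cite{GSWZ}) contains the case of the Lemma used in Corollary 2. Trading $q$-Pochhammer symbols for extra colors is familiar from quiver generating series \cite{PS}. The Lemma itself is a close relative of Okounkov's lemma on factorizable sheaves \cite[\S5.3]{Ok}, and Mayer's expansion was applied to instanton sums by Nekrasov and Shatashvili \cite{NS}. What we believe to be new is the observation that formula (\ref{L}) puts the big J-function of the point and the toric series under one cluster expansion, and that the mirror formula needs nothing more about the roots of unity.

\end{document}
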